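# A local proof of ergodicity for affine processes on positive semidefinite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Friesen, Jin, Kremer and Rüdiger states that a subcritical affine process on the cone of positive semidefinite matrices converges to a unique invariant law if its constant jump measure has a logarithmic moment. Most of their proof goes into a global bound on the Riccati flow. We show that no global bound is needed. Linearized stability at the origin is enough, and it gives a complete proof in about a page. We also prove that the logarithmic moment is necessary, with no extra hypotheses.

## 1. Setting and statements

Let $d\ge2$. Equip the space $\mathbb S_d$ of real symmetric $d\times d$ matrices with $\langle x,y\rangle=\operatorname{tr}(xy)$ and the associated norm. Let $K=\mathbb S_d^+$ be the positive semidefinite cone, $\preceq$ its order, and $I$ the identity matrix. For $u,x\in K$ and $v\in\mathbb S_d$,
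$$
\langle u,x\rangle\ge0,\qquad \|x\|\le\operatorname{tr}x\le\sqrt d\,\|x\|,\qquad -\|v\|I\preceq v\preceq\|v\|I .
$$

As in [3], an *admissible parameter set* $(\alpha,b,B,m,\mu)$ consists of:

- matrices $\alpha,b\in K$ with $b\succeq(d-1)\alpha$;
- a linear map $B$ on $\mathbb S_d$ with $\langle Bx,u\rangle\ge0$ whenever $x,u\in K$ and $\langle x,u\rangle=0$;
- a measure $m$ on $K\setminus\{0\}$ with $\int(1\wedge\|\xi\|)\,m(d\xi)<\infty$;
- a $K$-valued $\sigma$-finite measure $\mu$ on $K\setminus\{0\}$ with $\int\|\xi\|\operatorname{tr}\mu(d\xi)<\infty$.

For $u\in K$ put
$$
F(u)=\langle b,u\rangle+\int(1-e^{-\langle u,\xi\rangle})\,m(d\xi),
$$
$$
R(u)=-2u\alpha u+B^\top u+\int(1-e^{-\langle u,\xi\rangle})\,\mu(d\xi).
$$
The function $F$ is nonnegative and nondecreasing for $\preceq$.

The *affine process* with these parameters is the Markov process on $K$ whose transition probabilities satisfy
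$$
\int e^{-\langle u,y\rangle}p_t(x,dy)=e^{-\phi(t,u)-\langle\psi(t,u),x\rangle},\qquad t\ge0,\quad u,x\in K,
$$
where $\psi(t,u)\in K$ and
$$
\partial_t\psi(t,u)=R(\psi(t,u)),\qquad\psi(0,u)=u,\qquad\phi(t,u)=\int_0^tF(\psi(s,u))\,ds .
$$
It exists and is conservative by [1, Theorem 2.4 and Remark 2.5]. This description is also the starting point of [3], and it is all that we use from the theory of affine processes.

A *law* is a Borel probability measure on $K$. For a law $\rho$, write $\hat\rho(u)=\int e^{-\langle u,x\rangle}\rho(dx)$ and $\rho P_t=\int\rho(dx)\,p_t(x,\cdot)$. Then
$$
\widehat{\rho P_t}(u)=e^{-\phi(t,u)}\,\hat\rho(\psi(t,u)),\qquad u\in K. \tag{1}
$$
A law $\pi$ is *invariant* if $\pi P_t=\pi$ for all $t\ge0$.

The process is *subcritical* if all eigenvalues of the linear map
$$
Au=B^\top u+\int\langle u,\xi\rangle\,\mu(d\xi),\qquad u\in\mathbb S_d,
$$
have negative real part. In the notation of the proofs in [3], $A=DR(0)=\widetilde B^\top$, where $\widetilde B$ is the effective drift. The displayed definition of $\widetilde B$ in [3] contains a transposition misprint, which Section 5 shows must be corrected in this way.

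**Theorem 1** (the main theorem of [3], Theorem 2.5 there). *Suppose that the process is subcritical and that*
$$
\int_{\{\|\xi\|>1\}}\log\|\xi\|\,m(d\xi)<\infty. \tag{L}
$$
*Then there is a unique invariant law $\pi$. For every law $\rho$ we have $\rho P_t\to\pi$ weakly as $t\to\infty$. In particular, $p_t(x,\cdot)\to\pi$ for every $x\in K$. Moreover,*
$$
\hat\pi(u)=\exp\Big(-\int_0^\infty F(\psi(s,u))\,ds\Big),\qquad u\in K. \tag{2}
$$

**Theorem 2** (converse). *Take any admissible parameters, subcritical or not. If there is an invariant law, or if $p_t(x,\cdot)$ converges weakly to a law for some $x\in K$, then* (L) *holds.*

## 2. Previous work and what is new

The logarithmic condition is classical in two settings. For one-dimensional branching processes with immigration, see Pinsky [9] and Li [7, Theorem 3.20 and Corollary 3.21]. For processes of Ornstein–Uhlenbeck type, see Sato and Yamazato [10]. On general cones, Mayerhofer, Stelzer and Vestweber [8] prove geometric ergodicity, under irreducibility, aperiodicity and stronger moment assumptions.

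The approaches to Theorem 1 and its closest analogues that I know all begin by proving that $\psi(t,u)$ decays for *every* $u$.

- **The original proof** [3, Sections 3 and 4] shows that $F,R,\phi,\psi$ are continuously differentiable up to the boundary of $K$, under a first-moment condition. From this it derives a formula for the mean. It then applies Jensen's inequality to an auxiliary process and removes the constraint $b\succeq(d-1)\alpha$ by scaling. The outcome is $\psi(t,u)\preceq e^{tA}u$.
- **Jin, Kremer and Rüdiger** [6] treat $\mathbb R_+^m\times\mathbb R^n$. They use linearized stability for small $u$. To reach all $u$, they truncate the jumps and prove a Foster–Lyapunov estimate and a uniform moment bound.
- **Friesen and Karbach** [4] carry the strategy of [3] over to pure-jump processes on positive Hilbert–Schmidt operators, under second-moment assumptions.
- **Comparison of differential equations** is the shortest route I know with existing tools. One can obtain $\psi(t,u)\preceq e^{tA}u$ from quasi-monotonicity and Volkmann's comparison theorem [11], the tools used for Riccati equations in [1, 2]. This moves the work into a theorem on differential inequalities in cones.

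**What is new.** The proof below omits the global step. Convergence of the Laplace transforms for small $u\in K$ already forces weak convergence, and weak convergence then gives (2) for all $u$.

So the only property of $R$ that we need is $R(u)=Au+o(\|u\|)$. We use no moment formula, auxiliary process, comparison theorem or positivity of $e^{tA}$. We also use no regularity of $\psi$ in $u$, not even continuity. Beyond elementary calculus and integration, the tools are Prokhorov's theorem, the identity theorem, and the fact that a law is determined by its Laplace transform.

The individual techniques are classical. Step 1 is Lyapunov's proof of linearized stability. Stability at the origin was applied to affine processes in [6], and earlier by Glasserman and Kim [5] to diffusions, where exponential moments are available. The integral test in Step 2 is the one familiar from dimension one [7, 9]. The contribution is that these local facts alone prove Theorem 1.

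Theorem 2 is proved in [3, Proposition 2.6] under three further assumptions: subcriticality, $\alpha=0$, and $\kappa\xi+B\xi\succeq0$ on $K$ for some $\kappa>0$. I have not found the unrestricted statement in the literature.

## 3. Proof of Theorem 1

### Step 1. The flow decays for small $u$

Since $\|\mu(E)\|\le\operatorname{tr}\mu(E)$, approximation by simple functions gives $\|\int g\,d\mu\|\le\int|g|\,d\operatorname{tr}\mu$. Also $0\le a-(1-e^{-a})\le a(1\wedge a)$ for $a\ge0$. Hence, by dominated convergence, as $u\to0$ in $K$,
$$
\frac{\|R(u)-Au\|}{\|u\|}\le2\|\alpha\|\|u\|+\int\|\xi\|\,\big(1\wedge\|u\|\|\xi\|\big)\operatorname{tr}\mu(d\xi)\longrightarrow0 .
$$

By subcriticality, $q(u)=\int_0^\infty\|e^{sA}u\|^2\,ds$ is a finite, positive definite quadratic form on $\mathbb S_d$. Differentiating $q(e^{tA}u)=\int_t^\infty\|e^{sA}u\|^2\,ds$ at $t=0$ gives $\langle\nabla q(u),Au\rangle=-\|u\|^2$. Thus $\langle\nabla q(u),R(u)\rangle=-\|u\|^2+o(\|u\|^2)$, and there are $r,\delta>0$ such that
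$$
\langle\nabla q(u),R(u)\rangle\le-2\delta\,q(u)\qquad\text{on }U:=\{u\in K:q(u)<r\}.
$$

Let $u\in U$. The trajectory $\psi(\cdot,u)$ stays in $K$, and $q$ does not increase along it while it is in $U$. So it never leaves $U$, and $q(\psi(t,u))\le e^{-2\delta t}q(u)$. By equivalence of norms, there is a constant $C$ with
$$
\|\psi(t,u)\|\le Ce^{-\delta t}\|u\|,\qquad u\in U,\quad t\ge0. \tag{3}
$$

### Step 2. The limiting exponent is small for small $u$

We have $\frac a{1+a}\le1-e^{-a}\le\frac{2a}{1+a}$ for $a\ge0$. Put $a=s\operatorname{tr}\xi$ and integrate against $\frac{ds}{s}\,m(d\xi)$. By Tonelli's theorem,
$$
\int\log(1+\operatorname{tr}\xi)\,m(d\xi)\le\int_0^1F(sI)\frac{ds}s\le\operatorname{tr}b+2\int\log(1+\operatorname{tr}\xi)\,m(d\xi).
$$
Since $m$ integrates $1\wedge\|\xi\|$, this shows, for all admissible parameters, that
$$
\text{(L)}\iff\int_0^1F(sI)\,\frac{ds}s<\infty. \tag{4}
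$$

Let $\Phi(u)=\int_0^\infty F(\psi(t,u))\,dt=\lim_{t\to\infty}\phi(t,u)\in[0,\infty]$. For $u\in U$, (3) gives $\psi(t,u)\preceq sI$ with $s=Ce^{-\delta t}\|u\|$. Using the monotonicity of $F$ and changing variables from $t$ to $s$, we get
$$
\Phi(u)\le\frac1\delta\int_0^{C\|u\|}F(sI)\,\frac{ds}s .
$$
By (4), $\Phi$ is finite on $U$, and $\Phi(u)\to0$ as $u\to0$.

### Step 3. Small $u$ suffice

Fix a law $\rho$. By (1), (3) and the continuity of $\hat\rho$ at $0$,
$$
\lim_{t\to\infty}\widehat{\rho P_t}(u)=e^{-\Phi(u)},\qquad u\in U. \tag{5}
$$
For small $\varepsilon>0$, Markov's inequality applied to $1-e^{-\varepsilon\operatorname{tr}x}$ therefore gives
$$
\limsup_{t\to\infty}\ \rho P_t\{x:\operatorname{tr}x>1/\varepsilon\}\le\frac{1-e^{-\Phi(\varepsilon I)}}{1-e^{-1}} .
$$
The right side tends to $0$ with $\varepsilon$, and the sets $\{x\in K:\operatorname{tr}x\le1/\varepsilon\}$ are compact. Hence $(\rho P_{t_n})$ is tight whenever $t_n\to\infty$. By Prokhorov's theorem it has a weakly convergent subsequence. By (5), every such limit has Laplace transform $e^{-\Phi}$ on $U$.

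A law $\nu$ is determined by the values of $\hat\nu$ on $U$. Indeed, for any $u\in K$, the function $z\mapsto\int e^{-z\langle u,x\rangle}\nu(dx)$ is holomorphic on $\{\operatorname{Re}z>0\}$, and $zu\in U$ for all small real $z>0$. The identity theorem then determines its value at $z=1$.

So all subsequential limits equal one law $\pi$, which does not depend on $\rho$. Thus $\rho P_t\to\pi$ for every $\rho$. Taking for $\rho$ the point mass at $0$ in (1) gives $\hat\pi(u)=\lim_{t\to\infty}e^{-\phi(t,u)}$ for *every* $u\in K$. This is (2).

### Step 4. Invariance and uniqueness

By the Markov property and (1),
$$
\widehat{\rho P_{t+s}}(u)=e^{-\phi(s,u)}\,\widehat{\rho P_t}(\psi(s,u)).
$$
Letting $t\to\infty$ gives $\hat\pi(u)=e^{-\phi(s,u)}\hat\pi(\psi(s,u))=\widehat{\pi P_s}(u)$. So $\pi$ is invariant. If $\rho$ is any invariant law, then $\rho=\rho P_t\to\pi$, so $\rho=\pi$. ∎

## 4. Proof of Theorem 2

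The invariance argument of Step 4 uses neither subcriticality nor (L). It shows that if $p_t(x,\cdot)$ converges weakly to a law, then that law is invariant. So in both cases there is an invariant law $\pi$.

Put $\Lambda=-\log\hat\pi:K\to[0,\infty)$. By (1),
$$
\Lambda(u)=\phi(t,u)+\Lambda(\psi(t,u)). \tag{6}
$$
For positive definite $u$, the function $x\mapsto\|x\|e^{-\langle u,x\rangle}$ is bounded on $K$, locally uniformly in $u$. Hence $\Lambda$ is $C^1$ on the interior of $K$, with
$$
\nabla\Lambda(u)=\frac1{\hat\pi(u)}\int x\,e^{-\langle u,x\rangle}\,\pi(dx)\in K .
$$

The jump term of $R$ lies in $K$. Therefore $-R(sI)\preceq csI$ for $0<s\le1$, where $c=2\|\alpha\|+\|B^\top I\|$. Differentiating (6) at $t=0$ with $u=sI$ gives
$$
F(sI)=\langle\nabla\Lambda(sI),-R(sI)\rangle\le cs\,\langle\nabla\Lambda(sI),I\rangle=cs\,\frac d{ds}\Lambda(sI).
$$
Since $\Lambda\ge0$, it follows that
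$$
\int_0^1F(sI)\,\frac{ds}s\le c\,\Lambda(I)<\infty .
$$
By (4), condition (L) holds. ∎

## 5. Remarks

These remarks are not used in the proofs. All statements about [3] refer to the arXiv version of May 2019.

**Global decay is a consequence.** Under the hypotheses of Theorem 1, for every $u\in K$,
$$
e^{-\operatorname{tr}\psi(t,u)}=\frac{\widehat{p_t(I,\cdot)}(u)}{\widehat{p_t(0,\cdot)}(u)}\longrightarrow\frac{\hat\pi(u)}{\hat\pi(u)}=1 .
$$
So every trajectory enters $U$, and from then on it decays exponentially by Step 1.

**The definition of the effective drift.** Write $Ju=\int\langle u,\xi\rangle\,\mu(d\xi)$, so that $A=B^\top+J$. The formula displayed in [3] reads $\widetilde B=B+J$. The proofs there use $\widetilde B^\top=DR(0)$, which means $\widetilde B=B+J^\top=A^\top$. The later paper [4] also defines subcriticality through the operator $DR(0)$.

The correction is forced, because the theorem is false for $B+J$. Let $d=2$, $E_1=\operatorname{diag}(1,0)$ and $E_2=\operatorname{diag}(0,1)$. Take the admissible parameters
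$$
\alpha=0,\qquad b=I,\qquad Bx=-x+2x_{11}E_2,\qquad m=0,\qquad\mu=2E_2\,\delta_{E_1}.
$$
Then $(B+J)x=-x+4x_{11}E_2$, and the only eigenvalue of this map is $-1$. However,
$$
R(u)=-u+2u_{22}E_1+2(1-e^{-u_{11}})E_2
$$
vanishes at $u_*=\operatorname{diag}(a,a/2)$, where $a$ is the positive root of $a=4(1-e^{-a})$. Thus $\psi(t,u_*)=u_*$ and $\phi(t,u_*)=3at/2$. By (1), an invariant law would satisfy $\hat\pi(u_*)=e^{-3at/2}\hat\pi(u_*)$ for all $t$. This is impossible, since $\hat\pi(u_*)>0$.

**Step 2 also repairs an estimate.** Lemma 5.1 of [3] asserts that $F(\psi(s,u))\le C\|u\|e^{-\delta s}$ for subcritical processes satisfying (L). Take $s=0$ and $u=\varepsilon I$, and let $\varepsilon\downarrow0$. Fatou's lemma would then give $\int\operatorname{tr}\xi\,m(d\xi)<\infty$. So that bound fails when $m$ has a logarithmic moment but no first moment. Step 2 integrates in time first, and it covers this case.
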